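\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}

\title{Strong amenability and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

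\begin{document}

\begin{abstract}
Extending a theorem of Frisch, Tamuz, and Vahidi Ferdowsi beyond discrete groups, we show that a compactly generated, unimodular, locally compact group is strongly amenable if and only if it has polynomial growth. The same holds, without unimodularity, for compactly generated Lie groups and linear groups over local fields. This solves, for these classes, Glasner's problem of determining the strongly amenable groups. We also show that the equivalence is false for general compactly generated groups: the stabilizer of an end in the automorphism group of a regular tree is strongly amenable and has exponential growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group with identity $e$. By a \emph{$G$-flow} we mean a non-empty compact Hausdorff space $X$ with a jointly continuous action of $G$. It is \emph{minimal} if all orbits are dense, \emph{free} if all stabilizers are trivial, and \emph{proximal} if every orbit closure in $X \times X$ meets the diagonal. The group $G$ is \emph{strongly amenable} if every proximal $G$-flow has a fixed point, or equivalently, if its universal minimal proximal flow $\Pi(G)$ is a singleton.

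This notion, and the problem of determining which groups satisfy it, go back to Glasner's monograph \cite{G76}. It is shown there that strongly amenable groups are amenable, that virtually nilpotent groups are strongly amenable, and that some solvable groups are not. Further examples of proximal flows, for certain Lie groups, appear in \cite{G83}. For countable discrete groups, the problem was solved by Frisch, Tamuz, and Vahidi Ferdowsi \cite{FTV}: such a group is strongly amenable iff it has no non-trivial icc quotient. In particular, a finitely generated group is strongly amenable iff it has polynomial growth. To our knowledge, no such criterion was available for non-discrete groups.

Recall that a group with a compact generating neighborhood $S$ of $e$ has \emph{polynomial growth} if the Haar measure of $S^n$ is bounded by a polynomial in $n$. Our Lie groups may have infinitely many components, and \emph{linear} means isomorphic to a closed subgroup of $\GL_m(k)$ for a local field $k$. The main result of the paper is the following.

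\begin{theorem}\label{th:main}
Let $G$ be a compactly generated, locally compact group.
\begin{enumerate}
\item If $G$ has polynomial growth, then it is strongly amenable.
\item Suppose that $G$ is unimodular, or Lie, or linear. If $G$ is strongly amenable, then it has polynomial growth.
\end{enumerate}
\end{theorem}

Item (i) is not a formal consequence of the nilpotent case. Compact normal subgroups are a real obstacle, and without compact generation, even a compact-by-abelian group can fail to be strongly amenable (Remark~\ref{r:solenoid}).

Guivarc'h \cite{Gu} and Jenkins \cite{J} proved that a connected Lie group has polynomial growth iff all eigenvalues in its adjoint representation have modulus $1$. Thus we obtain the following.

\begin{cor}
A connected Lie group $G$ is strongly amenable iff for every $g \in G$, all eigenvalues of $\mathrm{Ad}(g)$ have modulus $1$.
\end{cor}

One might expect the extra hypothesis in item (ii) to be an artifact of the proof. It is not.

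\begin{theorem}\label{th:tree}
Let $\cT$ be a regular tree of finite degree at least $3$ and let $\xi$ be one of its ends. Then the stabilizer $\Aut(\cT)_\xi$, a compactly generated group of exponential growth, is strongly amenable. Moreover, $\Pi(\Aut(\cT)) = \partial \cT$.
\end{theorem}

If the degree is $p+1$ with $p$ prime, $\Aut(\cT)_\xi$ contains the linear group $\Q_p \rtimes p^{\Z}$ as a closed, cocompact subgroup. So strong amenability does not pass to such subgroups and, in contrast with the discrete case, it is not a quasi-isometry invariant.

Call $g \in G$ \emph{bounded} if its conjugacy class is relatively compact, and say that $G$ is \emph{topologically icc} if $e$ is its only bounded element. Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ} strengthened the result of \cite{FTV} by constructing free proximal flows for countable icc groups. We deduce Theorem~\ref{th:main}(ii) from the following counterpart of their theorem.

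\begin{theorem}\label{th:free}
Let $G$ be compactly generated and topologically icc. Suppose that $G$ is a Lie group, or a quotient of a compactly generated linear group, or amenable and unimodular. Then $G$ has a free, metrizable, minimal, proximal flow.
\end{theorem}

Let us describe the proof. The central idea of \cite{GTWZ} is the \emph{separated covering property}: a minimal flow is covered by the translates of any given open set along some widely separated subset of the group. A strongly irreducible flow allows arbitrary patterns to be written along such a subset, and this gives control over orbits in a product. We also use strong irreducibility, and impose a similar covering condition on flows whose points are separated subsets of $G$, asking that the points themselves serve as the covering sets. In Section~\ref{s:cover}, we show that such \emph{self-covering} flows give rise to proximal ones. They play the role of the witness shifts of \cite{FTV}, and the use of a random set and of packings with two tile sizes to construct them in Section~\ref{s:low} also comes from \cite{FTV}.

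The new difficulty is that an element close to $e$ can displace distant points by a large amount, so a finite set may have too many essentially different translates. We isolate a counting condition that excludes this. After some structure theory in Section~\ref{s:facts}, we verify it in Section~\ref{s:classes} by three different methods. Theorem~\ref{th:main}(i) is proved in Section~\ref{s:poly}. In Section~\ref{s:tree}, we turn the same difficulty into a proof of Theorem~\ref{th:tree}. We do not obtain a description of all non-unimodular strongly amenable groups; see Question~\ref{q}.

Except in Remark~\ref{r:solenoid}, $G$ is generated by a compact, symmetric neighborhood $S$ of $e$. We write $B_n = S^n$, $G_0$ for the identity component, $\mu$ for a right Haar measure, and $d(g,h) = \min\{n : gh^{-1} \in B_n\}$. A set is \emph{$r$-separated} if distinct points of it are at distance greater than $r$, where $r$ is always a positive integer. In Sections \ref{s:cover} and \ref{s:low}, $G$ is second countable. By the Kakutani--Kodaira theorem, this is automatic if $G$ is topologically icc.

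\section{Proximality and separated self-covering}\label{s:cover}

Let $\Omega$ be the space of closed subsets of $G$ with the Chabauty topology. It is a metrizable $G$-flow for the action $g \cdot A = Ag^{-1}$, and it replaces the Bernoulli flow in our setting. Fix a compatible metric $\rho$ on $\Omega$ and give each $\Omega^m$ the maximum metric. We say that $x, y \in \Omega^m$ \emph{agree on} $E \sub G$ if $x_j \cap E = y_j \cap E$ for all $j$. By compactness, for every $\eps > 0$ there is $k$ such that points which agree on $B_k$ are at distance at most $\eps$.

\begin{defn}
A non-empty, invariant set $X \sub \Omega^m$, not necessarily closed, is \emph{$r$-irreducible} if for any family of sets $E_i \sub G$ at pairwise distance greater than $r$ and any $x_i \in X$, some $x \in X$ agrees with $x_i$ on $E_i$ for all $i$. It is \emph{strongly irreducible} if it is $r$-irreducible for some $r$.
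\end{defn}

Finite products of strongly irreducible sets are strongly irreducible. The next examples are adapted from \cite{FTV,GTWZ,FSZ}.

\begin{lemma}\label{l:examples}
\begin{enumerate}
\item Let $a,b,c \geq 1$. The set of pairs $(P,Q)$, where $P$ is a maximal $a$-separated subset of $G$ and $Q$ is a maximal $b$-separated subset of $G \setminus B_cP$, is strongly irreducible.
\item For every $r$, there is a strongly irreducible $Y_r$ such that no element of $B_r \setminus \{e\}$ fixes a point of $\overline{Y_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $l = a+b+c$, let the $E_i$ be at pairwise distance greater than $3l$, and let pairs $(P_i,Q_i)$ be given. Extend $\bigcup_i (P_i \cap B_lE_i)$ to a maximal $a$-separated set $P$. Every point of $B_{b+c}E_i$ is within distance $a$ of $P_i \cap B_lE_i$, so $P$ agrees with $P_i$ on $B_{b+c}E_i$. Hence $B_cP$ agrees with $B_cP_i$ on $B_bE_i$, and we can extend $\bigcup_i (Q_i \cap B_bE_i)$ to a maximal $b$-separated subset $Q$ of $G \setminus B_cP$. As before, $Q$ agrees with $Q_i$ on $E_i$.

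(ii) Let $m$ be the largest size of a $1$-separated subset of $B_{r+3}$. Let $Y_r \sub \Omega^m$ consist of all partitions of maximal $1$-separated sets into $m$ sets that are $(r+3)$-separated. By the choice of $m$, a partial partition of this kind can always be completed greedily. Together with (i), this shows that $Y_r$ is strongly irreducible. If $y \in \overline{Y_r}$, then every $y_j$ is $(r+2)$-separated and some $y_j$ contains a point $p \in S$. For $g \in B_r \setminus \{e\}$, we have $0 < d(pg^{-1},p) \leq r+2$, so $pg^{-1}$ belongs to $g \cdot y_j$ but not to $y_j$.
\end{proof}

\begin{defn}
Let $U$ be a neighborhood of $e$. An invariant set $\cW \sub \Omega$ is \emph{$U$-self-covering} if there is $L$ such that for all $W, W' \in \cW$, there are $w \in W \cap B_L$ and $w' \in W'$ with $w' \in Uw$.
\end{defn}

Setting $O = \{W' \in \cW : W' \cap U \neq \emptyset\}$, this says that $(W \cap B_L)^{-1} \cdot O = \cW$ for every $W \in \cW$. When $W$ is separated, this is a separated covering as in \cite[Section~2]{GTWZ}.

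\begin{prop}\label{p:proximal}
Suppose that for every $r$ and every neighborhood $U$ of $e$, there is a strongly irreducible, $U$-self-covering family of $r$-separated sets. Then $G$ has a free, metrizable, minimal, proximal flow.
\end{prop}

\begin{proof}
We first show that for every strongly irreducible $X \sub \Omega^m$ and every $\eps > 0$, there are a strongly irreducible $X' \sub X$ and a number $L$ such that
\begin{equation}\label{e:prox}
\text{for all } x,y \in X' \text{ there is } g \in B_L \text{ with } \rho(g \cdot x, g \cdot y) \leq \eps.
\end{equation}
Suppose that $X$ is $r$-irreducible and fix $x_* \in X$. Choose $k$ such that points which agree on $B_k$ are $\eps/2$-close, and $U$ such that $\rho(u \cdot z, z) \leq \eps/2$ for all $u \in U$ and $z \in \Omega^m$. Let $\cW$ be a $U$-self-covering family of $(2k+r)$-separated sets which is $r'$-irreducible for some $r'$. Put $x \in X$ in $X'$ if there is $W \in \cW$, a \emph{witness} for $x$, such that $w \cdot x$ agrees with $x_*$ on $B_k$ for all $w \in W$. Equivalently, $x$ agrees with $w^{-1} \cdot x_*$ on $B_kw$. These balls are at pairwise distance greater than $r$, so $X'$ is non-empty. It is clearly invariant.

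Let $x,y \in X'$ have witnesses $W,W'$. Take $w \in W \cap B_L$ and $u \in U$ with $uw \in W'$. Then $w \cdot x$ and $uw \cdot y$ agree on $B_k$, so $\rho(w \cdot x, w \cdot y) \leq \eps$. This gives \eqref{e:prox}.

Next, let the sets $E_i$ be at pairwise distance greater than $r'+4k+3r$, and let $x_i \in X'$ have witnesses $W_i$. Put $E_i^+ = B_{k+r}E_i$ and find $W \in \cW$ that agrees with $W_i$ on $E_i^+$ for all $i$. The sets $E_i' = E_i \cup B_k(W \cap E_i^+)$, together with the balls $B_kw$ for $w \in W \setminus \bigcup_i E_i^+$, are at pairwise distance greater than $r$. So some $x \in X$ agrees with $x_i$ on each $E_i'$ and with $w^{-1} \cdot x_*$ on each of those balls. Then $W$ is a witness for $x$. Thus $X'$ is strongly irreducible.

Now let $X_0 = Y_1$ and inductively choose a strongly irreducible $X_n \sub X_{n-1} \times Y_n$ that satisfies \eqref{e:prox} with $\eps = 1/n$. As $B_L$ is compact, \eqref{e:prox} passes to $\overline{X_n}$. The projections are $1$-Lipschitz, so the metrizable flow $\varprojlim \overline{X_n}$ is proximal. It is free because it maps to every $\overline{Y_n}$. Any minimal subflow of it is as required.
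\end{proof}

\section{Self-covering for groups of low complexity}\label{s:low}

For a finite $F \sub G$ and a neighborhood $U$ of $e$, let $U_F = \bigcap_{f \in F} f^{-1}Uf$, and let $N(F,U)$ be the least number of left translates of $U_F$ that cover $S$. Informally, $N(F,U)$ counts the ways in which elements of $S$ can move $F$, up to an error in $U$ at each point.

\begin{defn}
The group $G$ has \emph{low complexity} if for all $r$, $U$, and $\delta > 0$, there are $n \geq 1$ and an $r$-separated set $F \sub B_n$ with
\[
n + \log N(F,U) \leq \delta |F|.
\]
\end{defn}

This does not depend on the choice of $S$. Note also that there is a constant $C$ such that $B_n$ is covered by $C^n$ left translates of $S$.

\begin{lemma}\label{l:random}
Let $G$ be topologically icc and of low complexity. For all $r$ and $U$, there are $R \geq r$ and an $r$-separated set $T \sub G$ such that for all $h,h' \in B_{3R}$, there are $w \in Th \cap B_R$ and $w' \in Th' \cap B_R$ with $w' \in Uw$.
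\end{lemma}

\begin{proof}
Let $V \sub S$ be a symmetric, open neighborhood of $e$ with $V^5 \sub U$. Every element of the compact set $B_{2r+2} \setminus V$ has a conjugate outside $B_{2r+2}$. So there is a finite set $A \ni e$, contained in some $B_k$, such that
\begin{equation}\label{e:icc}
\text{for every } z \in G \text{ there is } b \in A \text{ with } bzb^{-1} \in V \text{ or } bzb^{-1} \notin B_{2r+2}.
\end{equation}
Put $O = V_A$ and $l = k+r+1$. For a small $\delta$, to be specified later, take a $4l$-separated $F \sub B_n$ with $n + \log N(F,O) \leq \delta|F|$, and let $R = n+k+r+3$.

Consider a Poisson process on $G$ with intensity $\mu$. Let $T$ consist of those of its points that have no other point of the process, counted with multiplicity, within distance $r$. For $y \in G$, let $I(y)$ be the event that the process has exactly one point in $B_{r+1}y$ and that this point lies in $Vy$. It implies that $T \cap Vy \neq \emptyset$, and its probability is $p = \mu(V)\exp(-\mu(B_{r+1})) > 0$.

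Fix $h,h' \in G$. For $f \in F$, apply \eqref{e:icc} to $z = fh'^{-1}hf^{-1}$ to get $b$, and set $a = bf$, $y = ah^{-1}$, $y' = ah'^{-1}$. Then $y'y^{-1} = bzb^{-1}$. If this is in $V$, let $E_f = I(y)$. Otherwise $I(y)$ and $I(y')$ are independent and we let $E_f = I(y) \cap I(y')$. In both cases, $E_f$ has probability at least $p^2$ and implies that
\begin{equation}\label{e:hit}
Th \cap Va \neq \emptyset \ \text{ and } \ Th' \cap V^2a \neq \emptyset \quad \text{for some } a \in AF.
\end{equation}
The event $E_f$ depends only on the process in $B_lfh^{-1} \cup B_lfh'^{-1}$. As $F$ is $4l$-separated, each of these regions meets at most two others, so at least $|F|/3$ of them are pairwise disjoint. Hence \eqref{e:hit} fails with probability at most $(1-p^2)^{|F|/3}$.

Choose $H \sub G$ with $B_{3R} \sub HO_F$ and $|H| \leq C^{3R}N(F,O)$. Since $p$, $k$, and $r$ do not depend on $\delta$, for $\delta$ small enough we have $|H|^2(1-p^2)^{|F|/3} < 1$. So we can fix $T$ for which \eqref{e:hit} holds for all $h,h' \in H$.

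Any two elements of $B_{3R}$ can be written as $hx$ and $h'x'$, with $h,h' \in H$ and $x,x' \in O_F$. For $a$ as in \eqref{e:hit}, we have $ax, ax' \in Va$. So there are $w \in Thx \cap V^2a$ and $w' \in Th'x' \cap V^3a$. Both lie in $B_R$, and $w'w^{-1} \in V^5 \sub U$.
\end{proof}

\begin{prop}\label{p:low}
A topologically icc group of low complexity has a free, metrizable, minimal, proximal flow.
\end{prop}

\begin{proof}
We verify the hypothesis of Proposition~\ref{p:proximal}. Given $r$ and $U$, let $R$ and $T$ be as in Lemma~\ref{l:random}. For a pair $(P,Q)$ as in Lemma~\ref{l:examples}(i) with $(a,b,c) = (9R,3R,6R)$, let
\[
W(P,Q) = (T \cap B_{4R})P \cup (T \cap B_R)Q,
\]
and let $\cW$ be the family of all these sets. The balls $B_{4R}p$ for $p \in P$ and $B_Rq$ for $q \in Q$ are at pairwise distance greater than $R$, so $W(P,Q)$ is $r$-separated. The construction is equivariant, and $W(P,Q) \cap E$ depends only on the restriction of $(P,Q)$ to $B_{4R}E$. Hence $\cW$ is strongly irreducible.

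Let $W = W(P,Q)$ and $W' = W(P',Q')$, and pick $p \in P \cap B_{9R}$. We claim that there are $g \in B_{3R}p$ and $h' \in B_{3R}$ with $Th' \cap B_R \sub W'g^{-1}$. If $p \notin B_{6R}P'$, take $g \in Q' \cap B_{3R}p$ and $h' = e$. Otherwise, there are $p' \in P'$ and a point $g$ within distance $3R$ of both $p$ and $p'$, and $h' = p'g^{-1}$ works. Likewise, $Th \cap B_R \sub Wg^{-1}$ for $h = pg^{-1} \in B_{3R}$. The choice of $T$ now gives $w \in W \cap B_Rg$ and $w' \in W'$ with $w' \in Uw$. So $\cW$ is $U$-self-covering with $L = 13R$.
\end{proof}

\section{Some basic facts about locally compact groups}\label{s:facts}

We use the standard structure theory freely; see \cite{CH}. We also need two more specialized results.

\begin{fact}\label{f:poly}
\begin{enumerate}
\item If $G$ has polynomial growth, then it has a compact normal subgroup $K$ such that $G/K$ is a Lie group whose group of components is finitely generated and virtually nilpotent.
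\item Let $N$ be a closed normal subgroup of $G$ such that $G/N$ has polynomial growth. Then there are $m \geq 2$ and a polynomial $p$ such that every element of $N \cap B_n$ is a product of at most $p(n)$ $G$-conjugates of elements of $N \cap B_m$.
\end{enumerate}
\end{fact}

Item (i) is due to Gromov \cite{Gr81} and Losert \cite{L87}. Item (ii) expresses that $G/N$ is compactly presented with polynomially bounded Dehn function. This holds because $G/N$ is quasi-isometric to a simply connected nilpotent Lie group \cite{B,L20}, and such a group satisfies a polynomial isoperimetric inequality \cite[5.A]{Gr93}.

\begin{fact}[U\v{s}akov \cite{U}, Wu--Yu \cite{WY}; see also {\cite[Section~2]{C}}]\label{f:bounded}
If $G$ has no non-trivial compact normal subgroup, then the closed normal subgroup generated by a bounded element is isomorphic to $\R^a \times \Z^b$ for some $a,b \geq 0$.
\end{fact}

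\begin{prop}\label{p:quotient}
If $G$ does not have polynomial growth, then it has a non-trivial, topologically icc quotient. If $G$ is unimodular, the quotient can be chosen unimodular.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of closed normal subgroups $N$ such that $G/N$ does not have polynomial growth. If $G$ is unimodular, we also require $G/N$ to be unimodular; equivalently, conjugation by $G$ preserves the Haar measure of $N$.

Let $(N_i)$ be a chain in $\mathcal N$ and let $N = \overline{\bigcup_i N_i}$. Suppose that $G/N$ has polynomial growth, take $m$ from Fact~\ref{f:poly}(ii), and put $E = N \cap B_m$. As $E$ is a neighborhood of $e$ in $N$, compactness gives $i$ with $N \cap B_{2m} \sub EN_i$. Then $EN_i$ contains $E^2$ and $sEs^{-1}$ for all $s \in S$. So it is a normal subgroup, and hence equals $N$. Thus $N/N_i$ is compact and $G/N_i$ has polynomial growth, a contradiction.

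In the unimodular case, fix a compactly supported, continuous $\phi \geq 0$ on $G$ with $\phi(e) > 0$, and normalize left Haar measures $\mu_i$ on $N_i$ by $\int \phi \, d\mu_i = 1$. If $O$ is a neighborhood of $e$ with $\phi \geq c > 0$ on $O^{-1}O$, then $\mu_i(gO) \leq 1/c$ for all $g$ and $i$. So $(\mu_i)$ has a vague cluster point. This is a Haar measure on $N$ which is invariant under conjugation by $G$. In all cases, $N \in \mathcal N$.

By Zorn's lemma, we may pass to a quotient and assume that $\mathcal N$ contains only the trivial subgroup. Then $G$ has no non-trivial compact normal subgroup. Suppose that $g \neq e$ is bounded, and let $A \cong \R^a \times \Z^b$ be the closed normal subgroup that it generates. Conjugation extends to a linear action of $G$ on $\R^{a+b}$, and the orbit of $g$ is bounded and spanning. So $G$ preserves a norm on $\R^{a+b}$, and therefore also the Haar measure of $A$. It follows that $G/A$ has polynomial growth. By Fact~\ref{f:poly}(ii), the norm is polynomially bounded in $n$ on $A \cap B_{2n}$. Since
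\[
\mu(B_n) \leq \mu_{G/A}(B_nA/A) \, \mu_A(A \cap B_{2n})
\]
for suitable Haar measures, $G$ has polynomial growth, a contradiction.
\end{proof}

The following dichotomy is classical in spirit; compare \cite{Gu,J}.

\begin{lemma}\label{l:vector}
Suppose that $G$ is amenable, $G_0$ is a non-trivial Lie group, and $G$ has no non-trivial, compact, connected, normal subgroup. Then $G$ has a closed normal subgroup $V \cong \R^m$, $m \geq 1$, with conjugation action $\alpha \colon G \to \GL(V)$, such that one of the following holds:
\begin{enumerate}
\item $\alpha(G)$ is relatively compact.
\item For every $r$, there are $c$ and $r$-separated sets $F_n \sub V \cap B_{cn}$, $n \geq 1$, consisting of $2^n$ vectors of norm at most $c^n$. In particular, $G$ has exponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Being amenable, $G_0$ is compact modulo its radical, so the radical is non-trivial. The last non-trivial term of its closed derived series is connected, abelian, and normal in $G$. Its maximal torus is also normal, hence trivial, so it is a vector group. Let $V$ be an irreducible $G$-invariant subspace of it.

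Suppose that all eigenvalues of all $\alpha(g)$ have modulus $1$. The algebra spanned by $\alpha(G)$ is simple, so the trace form on it is non-degenerate. As $|\mathrm{tr}(\alpha(g)\alpha(h))| \leq m$ for all $g,h$, the group $\alpha(G)$ is bounded and (i) holds.

Otherwise, there are $g \in G$ and a non-zero linear map $\ell \colon V \to \mathbb{C}$ with $\ell \circ \alpha(g) = \lambda \ell$ and $|\lambda| \geq 3$. Choose $v \in V$ with $|\ell(v)| > 2\max_{V \cap B_r} |\ell|$. Let $F_n$ consist of the elements
\[
\sum_{i<n} \eps_i \alpha(g)^i v = v^{\eps_0} g \, v^{\eps_1} g \cdots v^{\eps_{n-1}} g \cdot g^{-n}, \qquad \eps_i \in \{0,1\}.
\]
Their images under $\ell$ differ pairwise by at least $|\ell(v)|/2$, and (ii) follows.
\end{proof}

\begin{cor}\label{c:growth}
A non-trivial, topologically icc group does not have polynomial growth.
\end{cor}

\begin{proof}
Otherwise it is amenable, and it is a Lie group by Fact~\ref{f:poly}(i). If it is discrete, it is virtually nilpotent and has a non-trivial finite conjugacy class. If not, case (i) of Lemma~\ref{l:vector} holds and $V$ consists of bounded elements.
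\end{proof}

\section{Three classes of groups of low complexity}\label{s:classes}

\begin{prop}\label{p:linear}
Let $G$ be a Lie group or a quotient of a compactly generated linear group. If $G$ does not have polynomial growth, then it has low complexity.
\end{prop}

\begin{proof}
We claim that for every $U$ there is $c$ such that $N(F,U) \leq c^n$ for all finite $F \sub B_n$. Suppose that $G$ is linear and $\|s\| \leq \lambda$ for all $s \in S$. Then for some $\eta > 0$ depending only on $U$, the set $U_F$ contains all $x \in G$ with $\|x-1\| \leq \eta\lambda^{-2n}$. We can partition $S$ into exponentially many pieces of diameter at most $\eta\lambda^{-2n-1}$, and each of them lies in a left translate of $U_F$. The bound passes to quotients by lifting $F$ and $U$. If $G$ is a Lie group and $\|\mathrm{Ad}(s)\| \leq \lambda$ on $S$, then $U_F$ contains the exponential of the ball of radius $\eta\lambda^{-n}$ in the Lie algebra, and we conclude in the same way.

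A maximal $r$-separated subset $F$ of $B_n$ has at least $\mu(B_n)/\mu(B_r)$ elements. As $\limsup_n \mu(B_n)/n = \infty$, we are done.
\end{proof}

\begin{prop}\label{p:connected}
If $G$ is amenable, topologically icc, and not totally disconnected, then it has low complexity.
\end{prop}

\begin{proof}
The largest compact normal subgroup of $G_0$ is normal in $G$, hence trivial. So $G_0$ is a Lie group by the Gleason--Yamabe theorem, and Lemma~\ref{l:vector} applies. As $G$ is topologically icc, we are in case (ii). Given $r$ and $U$, let the $F_n$ be as in that lemma and let $O$ be a neighborhood of $e$ with $O^2 \sub U$. For $v \in V$ and $x \in G$, we have $vxv^{-1} = (v - \alpha(x)v)\,x$. So for some constant $c_1$,
\[
U_{F_n} \supseteq \{x \in O : \|\alpha(x) - 1\| \leq c_1^{-n}\}.
\]
As $S$ and $\alpha(S)$ are compact, exponentially many left translates of this set cover $S$. Thus $\log N(F_n,U)$ grows at most linearly, while $F_n \sub B_{cn}$ and $|F_n| = 2^n$.
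\end{proof}

For totally disconnected groups, $\log N(F,U)$ can be comparable to $|F|$, and this is where unimodularity enters. Such a group has a \emph{Cayley--Abels graph}: a connected, locally finite graph $\cX$ on which it acts vertex-transitively with compact open stabilizers. We write this action on the right, fix a vertex $o$, and denote its stabilizer by $K$. For a finite set $D$ of vertices, let $\kappa(D)$ be the number of restrictions to $D$ of elements of $K$, and let $\partial D$ consist of both endpoints of all edges leaving $D$.

By a \emph{F{\o}lner sequence} we mean a sequence of finite, connected sets $D_n \ni o$ with $|\partial D_n|/|D_n| \to 0$. If $G$ is amenable and unimodular, all of its Cayley--Abels graphs are amenable by the theorem of Soardi and Woess \cite{SW}. Passing to components and translating, we see that they have F{\o}lner sequences. For fixed $t$, the $t$-neighborhoods of the $D_n$ have size $(1+o(1))|D_n|$ and again form a F{\o}lner sequence.

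\begin{lemma}\label{l:folner}
Suppose that $\cX$ has degree at most $q$ and does not have polynomial growth, and let $(D_n)$ be a F{\o}lner sequence. Then:
\begin{enumerate}
\item $\diam D_n = o(|D_n|)$ and $\kappa(D_n) \leq q^{|D_n|}$.
\item If the full automorphism group $\Aut(\cX)$ has no non-trivial compact normal subgroup, then $\log \kappa(D_n) = o(|D_n|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(t)$ be the size of a ball of radius $t$ in $\cX$, so that $\liminf_t t/\beta(t) = 0$. Fix $t$ and let $Z_n \ni o$ be a maximal subset of $D_n$ with pairwise distances greater than $2t$. Then $|Z_n| \leq (1+o(1))|D_n|/\beta(t)$. Both $Z_n$ and $Z_n \cup \partial D_n$ are connected by steps of length at most $4t+1$.

(i) We have $\diam D_n \leq (4t+1)|Z_n|$, and $t$ is arbitrary. The second bound follows by choosing the images of the vertices one at a time along a spanning tree.

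(ii) A finitely supported automorphism of $\cX$ is a bounded element of finite order in the compactly generated group $\Aut(\cX)$. By Fact~\ref{f:bounded}, it is trivial. Now suppose that $k \in K$ fixes $\partial D_n$ pointwise. Then $k$ preserves $D_n$, which is a component of the graph obtained by deleting the edges leaving $D_n$. The map that equals $k$ on $D_n$ and the identity elsewhere is a finitely supported automorphism, so $k$ fixes $D_n$ pointwise. Hence
\[
\kappa(D_n) \leq \kappa(Z_n \cup \partial D_n) \leq (q+1)^{(4t+1)(|Z_n| + |\partial D_n|)},
\]
and again $t$ is arbitrary.
\end{proof}

\begin{prop}\label{p:td}
If $G$ is totally disconnected, amenable, unimodular, topologically icc, and non-trivial, then it has low complexity.
\end{prop}

\begin{proof}
Let $r$, $U$, and $\delta$ be given, and start with a Cayley--Abels graph $\cX$, of degree $q$ say. If $\Aut(\cX)$ has a non-trivial compact normal subgroup, its orbits are finite and have a common size of at least $2$. The quotient by this subgroup is then a Cayley--Abels graph for $G$ of degree at most $q$, for which $\mu(K)$ is at least twice as large. Iterating, we may assume that $\cX$ has degree at most $q$, and that either $\mu(B_r)\log q < \delta\mu(K)$ or $\Aut(\cX)$ has no non-trivial compact normal subgroup. By Corollary~\ref{c:growth}, Lemma~\ref{l:folner} applies to $\cX$.

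The kernel of the action of $G$ on $\cX$ is compact, hence trivial. So for some $s$, the pointwise stabilizer of the ball of radius $s$ around $o$ is contained in $U$. Let $(D_n)$ be a F{\o}lner sequence, let $D_n^+$ be the $s$-neighborhood of $D_n$, and let $F_n$ be a maximal $r$-separated subset of $\{g : og \in D_n\}$. Then
\[
|F_n| \geq \mu(K)|D_n|/\mu(B_r).
\]
By Lemma~\ref{l:folner}(i), $F_n \sub B_{m_n}$ with $1 \leq m_n = o(|D_n|)$. Moreover, $U_{F_n}$ contains the pointwise stabilizer of $D_n^+$, so $N(F_n,U) \leq c\,\kappa(D_n^+)$, where $c$ is the number of left cosets of $K$ that meet $S$. By Lemma~\ref{l:folner},
\[
\limsup_n \frac{m_n + \log N(F_n,U)}{|F_n|}
\]
is at most $\mu(B_r)\log q/\mu(K) < \delta$ in the first case, and is $0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
We may assume that $G$ is non-trivial. By Corollary~\ref{c:growth} and Propositions \ref{p:linear}, \ref{p:connected}, and \ref{p:td}, it has low complexity. Apply Proposition~\ref{p:low}.
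\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $G$ be strongly amenable, so in particular amenable. If it does not have polynomial growth, Proposition~\ref{p:quotient} provides a non-trivial quotient to which Theorem~\ref{th:free} applies. The resulting proximal $G$-flow has no fixed point, a contradiction.
\end{proof}

\section{Groups of polynomial growth}\label{s:poly}

We first deal with compact normal subgroups. We will use P.~Hall's theorem \cite{H} that if $\Gamma$ is finitely generated and virtually nilpotent, then every simple $\Z\Gamma$-module is finite.

\begin{prop}\label{p:compact}
Let $G$ have polynomial growth, and let $X$ be a proximal $G$-flow on which a compact normal subgroup $K$ of $G$ acts transitively. Then $X$ is a singleton.
\end{prop}

\begin{proof}
Suppose not. By compactness and Zorn's lemma, we may take $K$ minimal among the transitive compact normal subgroups. Call a compact group \emph{simple} if it is either finite, non-abelian, and simple, or a connected, center-free, simple Lie group. By the Peter--Weyl theorem, $K$ has a non-trivial quotient that is abelian or simple. Let $K' = \overline{[K,K]}$ if this is a proper subgroup. Otherwise, let $K'$ be the intersection of the kernels of all simple quotients of $K$. Then $K'$ is normal in $G$ and not transitive. Passing to $G/K'$ and $X/K'$, we may assume that $K$ is either abelian or a product of simple groups.

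Fix $x \in X$, let $H$ be its stabilizer, and put $L = H \cap K \neq K$. We have $G = KH$ with $K$ compact, so proximality of the pairs $(x,ax)$ gives:
\begin{equation}\label{e:star}
\text{for every } a \in K, \text{ the closure of } \{hah^{-1} : h \in H\} \text{ meets } L.
\end{equation}
By Fact~\ref{f:poly}(i), $G$ has an open normal subgroup $G_1$, all of whose open subgroups have finite index, such that $G/G_1$ is finitely generated and virtually nilpotent.

\smallskip
\emph{Case 1: $K$ is abelian.} Then $L$ is normal in $G$, and $G$ acts on the discrete dual of $K/L$ with open stabilizers. Let $M$ be a simple subquotient of this $\Z G$-module. By \eqref{e:star}, every orbit closure in the compact dual $\widehat M$ contains $0$.

The module $M$ is a vector space over a prime field, and $G_1$ has finite orbits on it. So $M$ contains a finite-dimensional, irreducible $G_1$-subspace, and is the sum of its translates. Hence $M = \bigoplus_j M_j$, where the $M_j$ are the $G_1$-isotypic components. They are permuted transitively by $G$, and $G_1$ acts on each of them through a finite group. Each $M_j$ is a simple module for its stabilizer, which acts through a finitely generated, virtually nilpotent group. By Hall's theorem, $M_j$ is finite. So the points of $\widehat M = \prod_j \widehat{M_j}$ with all coordinates non-zero form a non-empty, closed, invariant set that misses $0$, a contradiction.

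\smallskip
In the remaining cases, $K = \prod_{i \in I} K_i$ with each $K_i$ simple. The group $G$ permutes the irreducible characters of $K$ with open stabilizers, so it permutes $I$ with open stabilizers $G^i$. The subgroup $K$ acts trivially on $I$. Give $K_i$ the discrete metric if it is finite and the metric of the Killing form otherwise, so that continuous isomorphisms between factors are isometries. Let $L_i$ be the projection of $L$ to $K_i$.

\smallskip
\emph{Case 2: $L_i \neq K_i$ for some $i$.} For every $j$, choose $a_j \in K_j$ as far as possible from $L_j$. Then the $i$-th coordinates of all $H$-conjugates of $a = (a_j)$ are at the same positive distance from $L_i$, contradicting \eqref{e:star}.

\smallskip
\emph{Case 3: $L_i = K_i$ for all $i$.} Write $i \sim j$ if the projections of $L$ to $K_i$ and $K_j$ have the same kernel. This is a $G$-invariant equivalence relation. If it were trivial, Goursat's lemma would show that $L$ projects onto all finite subproducts, so $L = K$. Hence some class $J$ has at least two elements. Its stabilizer $G^J$ contains $G^i$ for all $i \in J$.

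We claim that $G^i$ and $G^j$ are commensurable for some distinct $i,j \in J$. This is clear unless some $G^i$ has infinite index in $G^J$. In that case, the images $\Lambda \leq \Lambda'$ of these two groups in $G/G_1$ also satisfy $[\Lambda' : \Lambda] = \infty$. Let $\Lambda_0$ be a nilpotent subgroup of finite index in $\Lambda'$. Its proper subgroup $\Lambda \cap \Lambda_0$ is normalized by an element of $\Lambda_0 \setminus \Lambda$. Lift this element to $g \in G^J$ and put $j = gi \neq i$. Then $G^i$ and $G^j$ are open and have commensurable images in $G/G_1$, which proves the claim.

By the claim, the graph on $I$ whose edges are the $G$-translates of $\{i,j\}$ is locally finite. Let $I_0$ be a maximal independent set in it. Every non-isolated vertex lies on an edge with exactly one endpoint in $I_0$. Choose $a_k \in K_k$ as far as possible from $e$ for $k \in I_0$, and let $a_k = e$ otherwise. Then every $H$-conjugate $b$ of $a$ has the following property: for one of the finitely many edges $\{i,k\}$ at $i$, one of $b_i, b_k$ equals $e$ and the other is at maximal distance from $e$. This is a closed condition, and no element of $L$ satisfies it because $i \sim k$. This contradicts \eqref{e:star}.
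\end{proof}

\begin{remark}\label{r:solenoid}
Compact generation is needed here. The group $\widehat{\Q} \rtimes \Q^\times$, with $\Q$ and $\Q^\times$ discrete, is compact-by-abelian and acts transitively on $\widehat{\Q}$. This action is proximal, since every element of a compact abelian group has positive multiples arbitrarily close to $0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
We argue by induction on the least dimension $m$ of a Lie group $G/K$ with $K$ compact and normal. If $X$ is a minimal, proximal $G$-flow, then $X/K$ is a minimal, proximal $G/K$-flow. By Proposition~\ref{p:compact}, we may therefore replace $G$ by $G/K$. So $G$ is a Lie group of dimension $m$ with no non-trivial, compact, connected, normal subgroup. If $m = 0$, it is discrete and virtually nilpotent, hence strongly amenable \cite{G76}.

Let $m > 0$. Groups of polynomial growth are amenable, so Lemma~\ref{l:vector} gives $V$ with $\overline{\alpha(G)}$ compact. By the induction hypothesis for $G/V$, it suffices to show that $V$ fixes every point $x$ of a minimal, proximal flow $X$. View $G$ as a discrete group and choose a minimal idempotent $u \in \beta G$ with $ux = x$. For any $y \in X$, the pair $(ux,uy)$ is proximal and lies in a minimal subflow of $X \times X$, so $uy = x$. Let $(g_i)$ be a net in $G$ converging to $u$. Then $\alpha(g_i)$ converges to an idempotent of the group $\overline{\alpha(G)}$, that is, to the identity. Hence for $v \in V$,
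\[
x = u(vx) = \lim_i \, (g_ivg_i^{-1})\,g_ix = vx. \qedhere
\]
\end{proof}

\section{A strongly amenable group of exponential growth}\label{s:tree}

In this section, $G = \Aut(\cT)_\xi$, acting on the left. It is vertex-transitive with compact open stabilizers, so it is compactly generated and has exponential growth. It is also topologically icc, because an automorphism of $\cT$ with bounded displacement is trivial.

Say that a vertex $w$ is \emph{below} $v$ if the ray from $w$ to $\xi$ contains $v$. Let $R_v \leq G$ be the group of automorphisms that move only vertices below $v$. Fix a vertex $o$, and let $N$ be the kernel of the homomorphism $G \to \Z$ that records translation towards $\xi$. As $v$ runs along the ray from $o$ to $\xi$, the groups $R_v$ increase, and their union is dense in $N$.

We again work along a separated set, but this time we use it to keep two points apart.

\begin{proof}[Proof of Theorem~\ref{th:tree}]
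Suppose that $X$ is a non-trivial, minimal, proximal $G$-flow. Since $N$ is normal and $G/N \cong \Z$ is strongly amenable, $N$ has no fixed point in $X$. By compactness, some $R_v$ has no fixed point, and neither does its conjugate $R_o$. By compactness again, there is a continuous pseudometric $\rho$ on $X$ for which every $R_o$-orbit has diameter greater than $4$. Taking a supremum over the compact stabilizer of $o$, we may assume that $\rho$ is invariant under this stabilizer.

For a vertex $v = go$, put $\rho_v(x,y) = \rho(g^{-1}x,g^{-1}y)$. Then every $R_v$-orbit has $\rho_v$-diameter greater than $4$. By continuity of the action, there is $k$, independent of $v$, such that
\begin{equation}\label{e:small}
\rho_v(gy,y) \leq 1 \text{ for all } y \in X, \text{ if } g \text{ fixes the $k$-ball around } v \text{ pointwise}.
\end{equation}
Let $P$ be a maximal set of vertices at pairwise distance greater than $k$, and fix $x \in X$. We claim that some $y \in X$ satisfies $\rho_p(x,y) \geq 1$ for all $p \in P$.

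By compactness, it suffices to treat finitely many vertices $p_1, \ldots, p_n \in P$. Order them so that $p_i$ is not below $p_j$ when $i < j$. Then for $i < j$, the group $R_{p_j}$ fixes the $k$-ball around $p_i$ pointwise. Let $y_0 = x$ and successively choose $y_j \in R_{p_j}y_{j-1}$ with $\rho_{p_j}(x,y_j) \geq 2$. For each $i$, we have $y_n = gy_i$ for some $g \in R_{p_n} \cdots R_{p_{i+1}}$. So \eqref{e:small} gives $\rho_{p_i}(x,y_n) \geq 1$, which proves the claim.

Let $\sigma$ be the maximum of the finitely many $\rho_v$ with $v$ in the $k$-ball around $o$. For every $g \in G$, this ball contains $gp$ for some $p \in P$, and then
\[
\sigma(gx,gy) \geq \rho_{gp}(gx,gy) = \rho_p(x,y) \geq 1.
\]
As $\sigma$ is a continuous pseudometric, this contradicts proximality. So $G$ is strongly amenable.

Finally, let $X$ be a minimal, proximal $\Aut(\cT)$-flow. As $G$ is cocompact in $\Aut(\cT)$, $X$ is also proximal as a $G$-flow, so it has a $G$-fixed point. Therefore $X$ is a factor of $\Aut(\cT)/G = \partial\cT$, which is itself minimal and proximal.
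\end{proof}

By Propositions \ref{p:low}, \ref{p:connected}, and \ref{p:td}, a non-trivial, compactly generated group that is both strongly amenable and topologically icc must be totally disconnected and non-unimodular. We do not know whether it must resemble the example above more closely.

\begin{question}\label{q}
Does every such group act properly and cocompactly on a locally finite tree, fixing an end?
\end{question}

\end{document}
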